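\documentclass[a4paper, 12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gen}{{\mathcal G}}
\newcommand{\Cnt}{{\mathcal C}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\DeclareMathOperator\supp{supp}
\DeclareMathOperator\Op{Op}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{df}{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title{Saturation and the Nirenberg--Treves condition in Colombeau theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a differential operator of principal type with smooth coefficients is locally solvable in the Colombeau algebra if and only if it satisfies condition (P). The proof combines the saturation principle for internal sets with a new a priori estimate. This estimate also gives classical solvability in all Sobolev spaces on one fixed neighborhood, with the loss of exactly one derivative.
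\end{abstract}

\section{Introduction}
Let $P$ be a linear differential operator of order $m$ on an open set $\Omega\subseteq\R^n$, and let $f$ belong to the Colombeau algebra $\Gen(\Omega)$. A solution of $Pu=f$ is a net of smooth functions that satisfies the equation up to all powers of $\eps$, and each of whose derivatives grows at most polynomially in $1/\eps$. In terms of the {\em internal sets} of Oberguggenberger and Vernaeve \cite{OV}, it is a point in the intersection of a decreasing chain. The $j$-th member of the chain consists of the nets that solve the equation to order $\eps^j$ in $j$ derivatives. The saturation principle of \cite{OV} yields such a point, provided that the bound on each derivative need not be relaxed as $j$ grows. To carry a classical existence theorem over to $\Gen$, one therefore needs estimates in many Sobolev spaces for {\em one} solution on {\em one} domain. For operators of principal type, the classical theory decides solvability but does not supply such estimates.

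After Lewy's example \cite{Lewy} of an equation without solutions, Nirenberg and Treves \cite{NT} introduced condition (P). Its necessity for local solvability is due in full generality to Moyer and H\"ormander \cite[\S26.4]{Ho}. Beals and Fefferman \cite{BF} proved its sufficiency for smooth coefficients. For $f\in H^s$ they obtain $u\in H^{s+m-1}$, on a neighborhood that depends on $s$. H\"ormander \cite{Ho78} obtained smooth and semiglobal solutions, at the price of an arbitrarily small further loss of derivatives. Dencker \cite{Dencker} settled the local problem for pseudodifferential operators. In algebras of generalized functions, Todorov \cite{Todorov} solved Lewy's equation, among others, in a nonstandard algebra without growth conditions, and Colombeau, Heibig and Oberguggenberger \cite{CHO} solved evolution equations after regularizing the derivatives. For $\Gen$ with its ordinary derivatives, constant generalized coefficients are treated in \cite{HO,Ga08}, and Garetto \cite{Ga09} gave sufficient conditions for variable coefficients. To our knowledge, no characterization has been available for operators of principal type.

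In this paper we obtain that characterization. We first show that an arbitrary operator with smooth coefficients is locally solvable in $\Gen$ exactly when it has, locally, a continuous linear right inverse on smooth functions. We also show that Lewy's equation can fail to have a solution in $\Gen$ even when the right-hand side is smooth. The central new step concerns the transport equation $H_pr=g$: under condition (P) it is solvable on the characteristic set up to an arbitrarily small uniform error, over a neighborhood that depends neither on $g$ nor on the error. This lets us insert weights of arbitrary steepness into the Beals--Fefferman estimate without shrinking the domain. The last section contains the applications. The main one is Theorem \ref{thm:main}: an operator of principal type is locally solvable in $\Gen$ if and only if it satisfies (P), and it then stays solvable under all lower order perturbations with bounded generalized coefficients. Two consequences are purely classical. Under (P) there is locally a continuous linear solution operator on $\Cnt^\infty$, and a single neighborhood gives solutions in $H^{s+m-1}$ for data in $H^s$, for all real $s$.

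\section{Notations}
Let $E$ be a Fr\'echet space with increasing seminorms $|\cdot|_j$. A net $(u_\eps)_\eps\in E^{(0,1)}$ is {\em moderate} if each $|u_\eps|_j$ is $O(\eps^{-N})$ for some $N$, and {\em negligible} if each $|u_\eps|_j$ is $O(\eps^{N})$ for all $N$. The quotient of moderate by negligible nets is $\Gen_E$, and $\Gen(\Omega)=\Gen_{\Cnt^\infty(\Omega)}$; see \cite{GKOS}. Functions are complex valued. We write $\varrho$ for the generalized number with representative $(\eps)_\eps$. An element of $\Gen(\Omega)$ is {\em bounded near} $x_0$ if a representative is uniformly bounded on a neighborhood of $x_0$ as $\eps\to0$.

For sets $A_\eps\subseteq E$, the {\em internal set} $[(A_\eps)_\eps]$ consists of the elements of $\Gen_E$ having a representative with $u_\eps\in A_\eps$ for small $\eps$. The {\em saturation principle} \cite{OV} states: if $A_1\supseteq A_2\supseteq\cdots$ are non-empty internal sets, and there are $\tau_j>0$ with $|u|_j\le\varrho^{-\tau_j}$ for all $u\in A_j$, then $\bigcap_jA_j\neq\emptyset$.

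We fix $x_0\in\Omega$. A {\em cube} is a closed cube in $\Omega$ with center $x_0$. The norm of $H^s(\R^n)$ is $\norm{\cdot}_s$, $D=-i\partial$, and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. We use the symbol classes $S^j=S^j_{1,0}$ and the standard quantization $\Op$ of \cite[\S18.1]{Ho}. The Hamilton field of $q$ is $H_q=\partial_\xi q\cdot\partial_x-\partial_xq\cdot\partial_\xi$.

Throughout, $P$ has order $m\ge1$, smooth coefficients and principal symbol $p$. Its formal adjoint is $Q$, with principal symbol $q=\bar p$. We say that $P$ is of {\em principal type} if $\partial_\xi p(x,\xi)\ne0$ for $\xi\neq0$. It satisfies {\em condition} (P) if, for every smooth non-vanishing function $\gamma$ on an open subset of $\{\xi\neq0\}$, the function $\im(\gamma p)$ never takes both signs on a null bicharacteristic of $\re(\gamma p)$. It suffices to check this for one $\gamma$ with $H_{\re(\gamma p)}\neq0$, and the condition is the same for $p$ and $q$ \cite[\S\S26.4--26.5]{Ho}.

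We use three classical results.
\begin{enumerate}
\item[(A)] (Beals--Fefferman \cite{BF}.) Let $P$ be of principal type and satisfy (P) near $x_0$. For every $C>0$ there is a neighborhood $U$ of $x_0$ such that $\norm{Qv}_{1-m}\ge C\norm{v}_0$ for all $v\in\Cnt_c^\infty(U)$. (As usual, the estimate for one Sobolev index implies it for any other on a smaller neighborhood.)
\item[(B)] (\cite[\S\S26.4, 26.11]{Ho}.) An operator of principal type satisfies (P) near $x_0$ if and only if there is a neighborhood of $x_0$ on which $Pu=f$ has a smooth solution for every $f\in\Cnt^\infty(\Omega)$.
\item[(C)] (Baouendi--Treves \cite{BT}; see \cite[Chapters II, III]{BCH}.) Let $L$ be a non-vanishing complex vector field on an open subset of $\R^d$. Suppose that $Lh=0$ has, near each point, $d-1$ smooth solutions with linearly independent differentials. Then the support of every distribution solution of $Lu=0$ is invariant under the flows of $\re L$ and $\im L$.
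\end{enumerate}

\section{Solution operators}
\begin{df}
An operator $P$ is {\em locally solvable in $\Gen$ at $x_0$} if for every $f\in\Gen(\Omega)$ there are an open neighborhood $V$ of $x_0$ and $u\in\Gen(V)$ with $Pu=f|_V$.
\end{df}

No assumption on the principal symbol is made in this section. The passage from tempered families of solutions to a right inverse is familiar from the splitting theory of Fr\'echet spaces; compare \cite{Vogt}.

\begin{thm}\label{thm:inverse}
The operator $P$ is locally solvable in $\Gen$ at $x_0$ if and only if there is a cube $K$ such that $P\colon\Cnt^\infty(K)\to\Cnt^\infty(K)$ has a continuous linear right inverse.
\end{thm}
\begin{proof}
A continuous linear right inverse maps moderate nets to moderate nets, so the condition is sufficient.

Conversely, enumerate $\Z^n$ as $(k_j)_{j\ge1}$ by increasing length, and put $e_j(x)=e^{ik_j\cdot x}$. The net $f_\eps=e_j$ for $1/(j+1)\le\eps<1/j$ is moderate. Solve $Pu=f$ near $x_0$ and put $u_j=u_{1/(j+1)}$. Let $K$ be any sufficiently small cube. Every seminorm of $u_j$ in $\Cnt^\infty(K)$ grows at most polynomially in $j$, while $r_j=Pu_j-e_j$ decreases rapidly in $\Cnt^\infty(K)$.

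Apply Seeley's extension operator \cite{Seeley} in each variable, cut off, and expand in a Fourier series. This gives a continuous linear map $f\mapsto(c_j(f))_j$ from $\Cnt^\infty(K)$ to the rapidly decreasing sequences, with $f=\sum_jc_j(f)e_j$ on $K$. Then $Gf=\sum_jc_j(f)u_j$ is continuous on $\Cnt^\infty(K)$, and
\[
PG=I+R,\qquad Rf=\sum_jc_j(f)r_j.
\]
The operator $R$ maps the neighborhood $\{\sup_j|c_j(f)|\le1\}$ of $0$ to a bounded set, so it is compact. By Riesz theory there are a continuous operator $S$ and a projection $\Pi$ of finite rank with $PGS=I-\Pi$. Hence the range of $P$ is closed and of finite codimension. If $P$ is surjective, adding to $GS$ a lifting of $\Pi$ gives a continuous right inverse.

The annihilator of the range is the space of distributions $\phi$ supported in $K$ with ${}^tP\phi=0$. These finite-dimensional spaces decrease with $K$. So for $K$ small enough, every such $\phi$ is supported at $x_0$. Given a smooth $f$, solve $Pu=f$ in $\Gen$ near $x_0$. Then $\langle\phi,f\rangle=\lim_{\eps\to0}\langle\phi,Pu_\eps\rangle=0$. Thus $\phi=0$, and $P$ is surjective.
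\end{proof}

In particular, an operator that is not locally solvable in distributions is not locally solvable in $\Gen$. For Lewy's operator, a smooth right-hand side already shows this.

\begin{ex}
Let $L=\partial_{\bar z}-iz\partial_t$ on $\C\times\R$. We show that there is a smooth $f$ for which $Lu=f$ has no solution in $\Gen(V)$, for any neighborhood $V$ of $0$. The test functions are the classical ones of \cite{Ho60}.

Put $\zeta=t+i|z|^2$ and $\varphi=i\zeta-\zeta^2$. Then $L\varphi=0$, and $\re\varphi\le-(|z|^2+t^2)/2$ near $0$. Fix a cutoff $\chi$, supported where this inequality holds and equal to $1$ near $0$. Put $\phi_\lambda=\chi e^{\lambda\varphi}$ for $\lambda\ge1$. Suppose that $Lu=f$ in $\Gen(V)$. Replacing $\chi$ by a cutoff with small support in $V$ changes $\int f\phi_\lambda$ by an exponentially small amount. Since ${}^tL=-L$, integration by parts gives
\[
\Big|\int f\phi_\lambda\Big|\le C\big(\eps+\eps^{-N}e^{-c\lambda}\big)
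\]
for some $c,N>0$ and all small $\eps$. Taking $\eps=e^{-c\lambda/(2N)}$, we see that $\int f\phi_\lambda$ decays exponentially. If this held for every smooth $f$, the Banach--Steinhaus theorem would give $|\int f\phi_\lambda|\le Ce^{-\sqrt\lambda}\norm{f}_{\Cnt^k}$ for some $k$. This fails for $f=\overline{\phi_\lambda}$ as $\lambda\to\infty$.
\end{ex}

\section{The transport equation}
Removing lower order terms by solving a transport equation is a standard device \cite{DH}. We shall need only uniform approximate solutions. By duality, the obstruction to their existence is an invariant measure, much as in \cite{Sullivan}. The factorization in the next proof is a familiar part of the geometry of condition (P) \cite[\S26.5]{Ho}.

\begin{lemma}\label{lem:support}
Let $I$ be an open interval, $Z\subseteq\R^{2n-2}$ open and $\beta\in\Cnt^\infty(I\times Z)$ real. Suppose that $\beta(\cdot,z)$ takes both signs for no $z\in Z$. Let $\nu$ be a complex Radon measure on $I\times Z$, supported in $\beta^{-1}(0)$, such that
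\[
\int(\partial_t\psi+iH_\beta\psi)\,d\nu=0\qquad\text{for all }\psi\in\Cnt_c^\infty(I\times Z),
\]
where $H_\beta$ is the Hamilton field in $z$. Then $\supp\nu$ is a union of segments $I\times\{z\}$.
\end{lemma}
\begin{proof}
Suppose first that $\beta(t_0,z_0)=0$ and $d_z\beta(t_0,z_0)\ne0$. Put $\beta_0=\beta(t_0,\cdot)$. Choose a neighborhood $Z_0$ of $z_0$ on which $d\beta_0\ne0$ and on which there are coordinates $(y,y')$ with $H_{\beta_0}=\partial_y$. For all $t$, we have $\beta\ge0$ where $\beta_0>0$ and $\beta\le0$ where $\beta_0<0$. Hence $\beta=c\beta_0$ on $I\times Z_0$, with $c\ge0$ smooth.

On $\beta^{-1}(0)$ we have $H_\beta=c\,\partial_y$. This is clear where $\beta_0=0$. At the other zeros of $\beta$, the function $c$ has the minimum value $0$, so both sides vanish. With $L=\partial_t+ic\,\partial_y$, the hypothesis on $\nu$ therefore reads
\[
L\nu+i(\partial_yc)\nu=0\quad\text{on }I\times Z_0.
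\]
As $c\ge0$, the vector field $L$ satisfies (P). By (B), $Lv=-i\partial_yc$ has a smooth solution near any given point. Put $k=e^v$. Then $\partial_tk+i\partial_y(ck)=0$, so the form $k(dy-ic\,dt)$ is closed for fixed $y'$. It has a local primitive $h$, smooth in all variables, with $Lh=0$ and $\partial_yh=k\ne0$. Together with the coordinates $y'$, this gives the solutions required in (C). Moreover $L(\nu/k)=0$. By (C), $\supp\nu\cap(I\times Z_0)$ is invariant under $\partial_t$.

Let $Z^*$ be the union of all these sets $Z_0$. Now let $(t_1,z_1)$ be any point outside $\supp\nu$, and choose a neighborhood $I_1\times Z_1$ of it that misses $\supp\nu$. By the invariance just proved, $\supp\nu$ misses $I\times(Z_1\cap Z^*)$. By the definition of $Z^*$, it follows that $H_\beta=0$ on $\supp\nu\cap(I\times Z_1)$. So $\partial_t\nu=0$ on $I\times Z_1$. Since $\nu$ vanishes on $I_1\times Z_1$, it vanishes on $I\times Z_1$.
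\end{proof}

For an open ball $U$ with center $x_0$, put
\[
\Sigma_U=\{(x,\xi):x\in\overline U,\ |\xi|=1,\ q(x,\xi)=0\}.
\]

\begin{thm}[Approximate transport]\label{thm:transport}
Let $P$ be of principal type and satisfy {\rm(P)} near $x_0$. Then every sufficiently small ball $U$ has the following property. For each continuous $g$ on $\Sigma_U$ and each $\eta>0$, there is a smooth function $r$ on $\R^n\times(\R^n\setminus0)$, homogeneous of degree $0$ in $\xi$ and compactly supported in $x$, such that $|H_qr-g|<\eta$ on $\Sigma_U$.
\end{thm}
\begin{proof}
We first choose $U$. Let $q(x_0,\xi_0)=0$ with $|\xi_0|=1$. After renumbering the coordinates, $\partial_{\xi_1}q(x_0,\xi_0)\neq0$. By the Malgrange preparation theorem, near this point
\[
q=e(x,\xi)\big(\xi_1-a(x,\xi')+i\beta(x,\xi')\big),
\]
with $e\ne0$ and $a,\beta$ real. The hypersurface $\{\xi_1=a\}$ is foliated by the null bicharacteristics of $\xi_1-a$. Parametrize a relatively open part $S$ of it, containing $(x_0,\xi_0)$, by $(t,z)\in I\times Z$. Here $t=x_1$, the interval $I$ is centered at the first coordinate of $x_0$, and $z$ is the value of $(x',\xi')$ on the bicharacteristic at the center of $I$. For fixed $t$, the map $z\mapsto(x',\xi')$ is symplectic. Hence, for functions $\psi$ independent of $\xi_1$,
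\begin{equation}\label{eq:normal}
H_q\psi=e\,(\partial_t\psi+iH_\beta\psi)\quad\text{on }S\cap q^{-1}(0).
\end{equation}
By (P), $\beta(\cdot,z)$ does not take both signs.

Finitely many such sets $S$ cover the characteristic points with $x=x_0$ and $|\xi|=1$. Take $U$ so small that they cover $\Sigma_U$, and that the radius of $U$ is less than half the length of each of the intervals $I$.

Suppose that the functions $H_qr$ are not dense in $\Cnt(\Sigma_U)$. Then there is a complex measure $\mu\ne0$ on $\Sigma_U$ with $\int H_qr\,d\mu=0$ for all $r$. Define a Radon measure $\nu$ on $\{\xi\neq0\}$ by
\[
\int\psi\,d\nu=\int\!\!\int_0^\infty\psi(x,\tau\xi)\,\tau^{-m}\,d\tau\,d\mu(x,\xi).
\]
For a test function $\psi$, put $r(x,\xi)=\int_0^\infty\psi(x,\tau\xi)\,d\tau/\tau$. The homogeneity of $q$ gives $\int H_q\psi\,d\nu=\int H_qr\,d\mu=0$.

The support of $\nu$ lies in $q^{-1}(0)$ and over $\overline U$, and it meets one of the sets $S$. Test $\nu$ with functions of $(t,z)$, multiplied by a cutoff in $\xi_1-a$ that equals $1$ near $0$. By \eqref{eq:normal}, Lemma \ref{lem:support} applies to $e\nu$ on $S$. So $\supp\nu$ contains a segment along which $x_1$ runs through all of $I$. This segment does not lie over $\overline U$, a contradiction.
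\end{proof}

\section{Weighted estimates}
Let $B=\sum_{|\alpha|<m}b_\alpha D^\alpha$, where the $b_\alpha$ are smooth and supported in the unit ball about $x_0$. We write $\norm{B}_{\Cnt^k}=\sum_\alpha\norm{b_\alpha}_{\Cnt^k}$. The essential point of the next theorem is that $K$ does not depend on $N$.

\begin{thm}\label{thm:estimate}
Let $P$ be of principal type and satisfy {\rm(P)} near $x_0$, and let $M>0$. There are arbitrarily small cubes $K$ such that for every $N\geq1$ there exist $\Lambda,C\ge1$ with the following property. Suppose that $\norm{B}_{\Cnt^0}\le M$ and
\begin{equation}\label{eq:lambda}
s_k\in[-1,1],\qquad\lambda_k\ge\Lambda\big(1+\norm{B}_{\Cnt^{k+n+1}}\big)\qquad(1\le k\le N).
\end{equation}
Put
\[
W(\xi)=\prod_{k=1}^N\max(1,|\xi|/\lambda_k)^{s_k}.
\]
Then for every $f$ with $W(D)f\in L^2$ there is $u$ such that $(P+B)u=f$ in the interior of $K$ and
\[
\norm{W(D)u}_{m-1}\le C\norm{W(D)f}_0.
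\]
\end{thm}
\begin{proof}
We cut off the coefficients of $P$ away from $x_0$, so that they have compact support. By (A) and Theorem \ref{thm:transport}, there is an arbitrarily small ball $U$ on which the conclusion of that theorem holds and
\begin{equation}\label{eq:BF}
\norm{Qv}_{1-m}\ge(2M+8)\norm{v}_0,\qquad v\in\Cnt_c^\infty(U).
\end{equation}
Let $K\subset U$ be a cube. Choose $\chi_0,\chi_1,\chi_2\in\Cnt_c^\infty(U)$ with $\chi_0=1$ on $K$ and $\chi_{j+1}=1$ near $\supp\chi_j$.

{\em Step 1: the symbols.} Fix $N$ and put $g=H_q\log|\xi|$. By Theorem \ref{thm:transport}, choose $r$ with $|H_qr-g|<1/(2N)$ on $\Sigma_U$. Choose a smooth $\kappa$, homogeneous of degree $0$ and compactly supported in $x$, such that $0\le\kappa\le1$, $\kappa=1$ near $\Sigma_U$, and
\[
|H_qr-g|\le|\xi|^{m-1}/(2N)\quad\text{on }\supp\kappa.
\]
For $T\ge1$, let $\Phi$ be smooth with $\Phi=0$ on $(-\infty,0]$, $0\le\Phi'\le1$, $\Phi'=1$ on $[T,\infty)$ and $|\Phi''|\le2/T$. Define
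\[
w(\xi)=\exp\Big(-\sum_ks_k\Phi\big(\log(|\xi|/\lambda_k)\big)\Big),\qquad
\sigma(\xi)=\sum_ks_k\Phi'\big(\log(|\xi|/\lambda_k)\big),
\]
\[
h=\sigma r,\qquad\vartheta=i(H_qh-\sigma g)=i\sigma(H_qr-g)+irH_q\sigma.
\]
We have $|\sigma|\le N$ and $|H_q\sigma|\le2N|g|/T$. So we can fix $T$, independently of the $s_k$ and $\lambda_k$, such that
\begin{equation}\label{eq:small}
|\kappa\vartheta|\le|\xi|^{m-1}.
\end{equation}
Also $e^{-NT}\le wW\le e^{NT}$.

From now on, constants may depend on the choices made so far, but not on $\Lambda$, $s_k$, $\lambda_k$ or $B$. Put $\lambda=\min_k\lambda_k\ge\Lambda$. The symbols $e^{\pm h}-1$ are bounded in $S^0$, the symbol $\vartheta$ is bounded in $S^{m-1}$, and all three vanish for $|\xi|<\lambda$. We repeatedly use the following fact:
\begin{equation}\label{eq:gain}
\begin{gathered}
\text{symbols bounded in $S^j$ and vanishing for $|\xi|<\lambda$}\\
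\text{are $O(1/\lambda)$ in $S^{j+1}$.}
\end{gathered}
\end{equation}
Let $F=\Op(e^h)$. By \eqref{eq:gain}, $\Op(e^{-h})F=I+O(1/\lambda)$ on $L^2$. So for large $\Lambda$,
\begin{equation}\label{eq:elliptic}
\norm{\psi}_0\le C\norm{F\psi}_0.
\end{equation}

{\em Step 2: conjugation.} For $c\in\Cnt_c^\infty$, the operator $w(D)\,c\,w(D)^{-1}$ takes the frequency $\xi$ to $\xi+\theta$ with the kernel $(2\pi)^{-n}\hat c(\theta)\,w(\xi+\theta)/w(\xi)$. Since $0\le\Phi'\le1$, the $k$-th factor of $w$ changes by at most the factor $1+|\theta|/\lambda_k$ between $\xi$ and $\xi+\theta$. Hence
\begin{equation}\label{eq:first}
\Big|\frac{w(\xi+\theta)}{w(\xi)}-1\Big|\le\prod_k\Big(1+\frac{|\theta|}{\lambda_k}\Big)-1\le\sum_k\frac{(1+|\theta|)^k}{\lambda_k}.
\end{equation}
Moreover $|\nabla^2w|\le Cw\lambda^{-1}\langle\xi\rangle^{-1}$, so Taylor's formula gives
\[
\Big|\frac{w(\xi+\theta)}{w(\xi)}-1-\theta\cdot\nabla\log w(\xi)\Big|\le\frac{C(1+|\theta|)^{N+3}}{\lambda\langle\xi\rangle}.
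\]
By Schur's test, for fixed $c$ and $s$,
\begin{equation}\label{eq:second}
w(D)\,c\,w(D)^{-1}=c+\sum_j(D_jc)\,(\partial_j\log w)(D)+O(1/\lambda),
\end{equation}
where the remainder is measured from $H^s$ to $H^{s+1}$.

Write $\equiv$ for equality modulo operators of norm $O(1/\Lambda)$ from $L^2$ to $H^{1-m}$. Apply \eqref{eq:second} to the coefficients of $Q$. As $H_q\log w=-\sigma g$ and $|\nabla\log w|\le N/\lambda$, we get
\[
w(D)Qw(D)^{-1}\equiv Q-i\Op(\sigma g).
\]
The symbolic calculus, with \eqref{eq:gain} applied to $e^h-1$, gives
\[
[F,Q]\equiv i\Op(H_qh)F,\qquad F\Op(\sigma g)\equiv\Op(\sigma g)F.
\]

Next consider $B^*=\sum_\alpha D^\alpha\bar b_\alpha$. By \eqref{eq:first} and \eqref{eq:lambda},
\[
\norm{w(D)\,\bar b_\alpha\,w(D)^{-1}-\bar b_\alpha}_{L^2\to L^2}\le C\sum_k\lambda_k^{-1}\norm{B}_{\Cnt^{k+n+1}}\le C/\Lambda.
\]
Write $F-I=\int e^{ix\cdot\theta}c_\theta(D)\,d\theta$. The multiplier $c_\theta$ has Lipschitz constant $O(\lambda^{-1}\langle\theta\rangle^{-n-1})$. Hence, by Schur's test again,
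\[
\norm{[F,\bar b_\alpha]}_{L^2\to L^2}\le C\lambda^{-1}\norm{B}_{\Cnt^{n+2}}\le C/\Lambda.
\]
Finally, $[F,D^\alpha]\equiv0$ for $|\alpha|<m$ by \eqref{eq:gain}. Altogether,
\begin{equation}\label{eq:conj}
Fw(D)(Q+B^*)w(D)^{-1}\equiv\widetilde QF,\qquad\widetilde Q:=Q+B^*+\Op(\vartheta).
\end{equation}

{\em Step 3: a lower bound for $\widetilde Q$.} Let $v$ be smooth and supported in $\supp\chi_1$. Decompose
\[
\vartheta=\kappa\vartheta+\vartheta_1q+(1-\chi_2)(1-\kappa)\vartheta,\qquad\vartheta_1=\chi_2(1-\kappa)\vartheta/q.
\]
We estimate the three terms in turn.

A symbol $c$ in a bounded subset of $S^0$ with $|c|\le1$ satisfies
\[
\norm{\Op(c)v}_0^2\le2\norm{v}_0^2+C\norm{v}_{-1/2}^2,
\]
as one sees by quantizing $(2-|c|^2)^{1/2}$. If $c$ vanishes for $|\xi|<\lambda$, we may first discard the frequencies $|\xi|<\lambda$ of $v$. So $\norm{\Op(c)}^2\le2+C/\lambda$ on $L^2$. By \eqref{eq:small} this applies to $c=\langle\xi\rangle^{1-m}\kappa\vartheta$. With \eqref{eq:gain}, we obtain $\norm{\Op(\kappa\vartheta)v}_{1-m}\le2\norm{v}_0$ for large $\Lambda$.

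The symbol $\vartheta_1$ is bounded in $S^{-1}$, because $\kappa=1$ near $\Sigma_U$. By \eqref{eq:gain}, $\Op(\vartheta_1q)\equiv\Op(\vartheta_1)Q$, and $\Op(\vartheta_1)$ has norm $O(1/\lambda)$ on $H^{1-m}$.

The third term contributes $O(1/\lambda)\norm{v}_0$, by pseudolocality and \eqref{eq:gain}. Thus for large $\Lambda$,
\[
\norm{\Op(\vartheta)v}_{1-m}\le3\norm{v}_0+\tfrac12\norm{Qv}_{1-m}.
\]
Since $\norm{B^*v}_{1-m}\le M\norm{v}_0$, we conclude from \eqref{eq:BF} that
\begin{equation}\label{eq:lower}
\norm{\widetilde Qv}_{1-m}\ge\norm{v}_0.
\end{equation}

{\em Step 4: conclusion.} Let $\phi$ be smooth and supported in $K$, and put $\psi=w(D)\phi$. Then $\psi=w(D)\chi_0w(D)^{-1}\psi$. By \eqref{eq:second}, $\psi=\psi'+\psi''$ with
\[
\supp\psi'\subseteq\supp\chi_0,\qquad\norm{\psi'}_0\le C\norm{\psi}_0,\qquad\norm{\psi''}_1\le C\lambda^{-1}\norm{\psi}_0.
\]
We have $(1-\chi_1)F\psi'=(1-\chi_1)(F-I)\psi'$. So pseudolocality and \eqref{eq:gain} give
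\[
\norm{(1-\chi_1)F\psi}_1\le C\lambda^{-1}\norm{\psi}_0.
\]
The operator $\widetilde Q$ is uniformly bounded from $H^1$ to $H^{1-m}$. Applying \eqref{eq:lower} to $v=\chi_1F\psi$, and then \eqref{eq:conj}, we find
\[
\norm{F\psi}_0\le\norm{Fw(D)(Q+B^*)\phi}_{1-m}+C\Lambda^{-1}\norm{\psi}_0.
\]
By \eqref{eq:elliptic}, the last term is absorbed when $\Lambda$ is large. As $F$ is uniformly bounded on $H^{1-m}$,
\[
\norm{w(D)\phi}_0\le C\norm{w(D)(Q+B^*)\phi}_{1-m}.
\]
Consequently
\[
|(\phi,f)|\le C\norm{w(D)^{-1}f}_0\,\norm{w(D)(Q+B^*)\phi}_{1-m}.
\]
The Hahn--Banach theorem gives $u$ with $((Q+B^*)\phi,u)=(\phi,f)$ for all such $\phi$, and with $\norm{w(D)^{-1}u}_{m-1}\le C\norm{w(D)^{-1}f}_0$. Since $1/w$ is comparable to $W$, the theorem follows.
\end{proof}

\section{Applications}
We now combine Theorem \ref{thm:estimate} with the saturation principle. The frequencies $\lambda_k$ will be powers of $1/\eps$. The $k$-th derivative of the solution is then controlled by $\lambda_1,\dots,\lambda_k$, however many further factors the weight contains.

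\begin{thm}[Local solvability in $\Gen$]\label{thm:main}
Let $P$ be an operator of principal type and order $m$, with smooth coefficients. The following are equivalent.
\begin{enumerate}
\item $P$ satisfies {\rm(P)} in a neighborhood of $x_0$.
\item $P$ is locally solvable in $\Gen$ at $x_0$.
\item For every operator $B$ of order less than $m$ whose coefficients belong to $\Gen(\Omega)$ and are bounded near $x_0$, there is an open neighborhood $V$ of $x_0$ such that $(P+B)u=f$ has a solution in $\Gen(V)$ for every $f\in\Gen(\Omega)$.
\end{enumerate}
\end{thm}
\begin{proof}
Taking $B=0$ shows that (3) implies (2). By Theorem \ref{thm:inverse} and (B), (2) implies (1).

Assume (1). After multiplication by a cutoff equal to $1$ near $x_0$, the representatives $B_\eps$ have coefficients supported in the unit ball about $x_0$, with $\norm{B_\eps}_{\Cnt^0}\le M$ for small $\eps$. Take a cube $K$ as in Theorem \ref{thm:estimate}, inside the set where the cutoff equals $1$. Let $V$ be its interior.

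Given $f$, cut off a representative $(f_\eps)_\eps$ outside $K$, so that it is moderate in every $H^k(\R^n)$. For each $k\ge0$ choose $t_k>0$ such that, for small $\eps$,
\[
\lambda_k:=\eps^{-t_k}\ge\eps^{-1}\big(1+\norm{B_\eps}_{\Cnt^{k+n+1}}+\norm{f_\eps}_k\big).
\]
Put $\tau_k=1+t_0+\dots+t_k$.

Fix $N$ and take all $s_k=1$. Then \eqref{eq:lambda} holds for small $\eps$, and
\[
\frac{\max(1,|\xi|)^k}{\lambda_1\cdots\lambda_k}\le W(\xi)\le1+\sum_{l=1}^N\frac{|\xi|^l}{\lambda_l}\qquad(0\le k\le N).
\]
The second inequality gives $\norm{W(D)f_\eps}_0\le\lambda_0+N$. By Theorem \ref{thm:estimate} and the first inequality, for small $\eps$ there is $u^N_\eps$ with $(P+B_\eps)u^N_\eps=f_\eps$ in $V$ and
\begin{equation}\label{eq:bounds}
\norm{u^N_\eps}_{k+m-1}\le C_N\lambda_0\lambda_1\cdots\lambda_k\le\eps^{-\tau_k}\qquad(0\le k\le N).
\end{equation}
The exponents $\tau_k$ do not depend on $N$.

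Give $E=\Cnt^\infty(K)$ the norms $|\cdot|_j$ of $H^j(V)$. Let $A_j=[(A_{j,\eps})_\eps]\subseteq\Gen_E$, where
\[
A_{j,\eps}=\big\{u\in E:\ |u|_k\le\eps^{-\tau_k}\text{ for }k\le j,\quad|(P+B_\eps)u-f_\eps|_j\le\eps^j\big\}.
\]
These internal sets decrease, and $|u|_j\le\varrho^{-\tau_j}$ on $A_j$.

To see that $A_j\ne\emptyset$, convolve $u^{j+2}_\eps$ with a non-negative mollifier at scale $\eps^L$. The resulting net is moderate in $E$ and retains the bounds \eqref{eq:bounds}. It differs from $u_\eps^{j+2}$ by $O(\eps^{L-\tau_{j+2}})$ in $H^{j+m}$. Since the coefficients of $P+B_\eps$ are moderate, it lies in $A_{j,\eps}$ for small $\eps$, once $L$ is large enough.

By the saturation principle there is $u\in\bigcap_jA_j$. It satisfies $|(P+B)u-f|_j\le\varrho^j$ for all $j$. Hence $(P+B)u=f$ in $\Gen_E$, and therefore in $\Gen(V)$.
\end{proof}

The imbedding of distributions by convolution maps $L^\infty$ to bounded generalized functions. So (3) includes equations with bounded measurable lower order coefficients and arbitrary distributions as right-hand sides.

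The remaining two applications make no reference to generalized functions. The first follows at once from Theorems \ref{thm:main} and \ref{thm:inverse}.

\begin{cor}
If $P$ is of principal type and satisfies {\rm(P)} near $x_0$, then there are a cube $K$ and a continuous linear operator $G$ on $\Cnt^\infty(K)$ with $PG=I$.
\end{cor}

The second joins the sharp regularity of \cite{BF} to the fixed domain of \cite{Ho78}.

\begin{thm}[Sharp regularity on a fixed neighborhood]
If $P$ is of principal type and satisfies {\rm(P)} near $x_0$, then there is an open neighborhood $V$ of $x_0$ such that, for every $s\in\R$ and every $f\in H^s(\R^n)$, some $u\in H^{s+m-1}(\R^n)$ satisfies $Pu=f$ in $V$.
\end{thm}
\begin{proof}
Let $V$ be the interior of a cube given by Theorem \ref{thm:estimate} for $M=1$. Given $s$, take $B=0$, $N\ge\max(1,|s|)$, $s_k=s/N$ and $\lambda_k=\Lambda$. Then $W$ is comparable to $\langle\xi\rangle^s$.
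\end{proof}

\begin{rem}
1. Some restriction on $B$ is needed in Theorem \ref{thm:main}. The equation $u'-tu/\eps=1$ has no solution in $\Gen$ near $t=0$. Indeed, integrate it against $\chi(t)e^{-t^2/(2\eps)}$, with a cutoff $\chi$ equal to $1$ near $0$. The left side is negligible, and the right side is of size $\sqrt\eps$.\\
2. Our results are local, and the principal part of the operator is classical. We do not remove the additional loss of derivatives from H\"ormander's semiglobal theorem, and we do not treat principal parts with generalized coefficients.
\end{rem}

\end{document}
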